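\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\widehat{G}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{The Courr\`ege Theorem on Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on an arbitrary locally compact group, a linear operator on the test functions satisfies the positive maximum principle if and only if it is minus a pseudo--differential operator whose symbol is a continuous negative definite function on the reduced dual. The symbol is unique and is given by a L\'evy--Khintchine formula. This removes the compactness and continuity hypotheses from a theorem of Applebaum and Le Ngan, supplies its converse, and proves their conjecture for homogeneous groups. For an almost connected group, the reduced dual can be replaced by the whole unitary dual precisely when there is no non--compact closed subgroup with Kazhdan's property (T).
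\end{abstract}

\section{Introduction}

Courr\`ege's theorem \cite{Co} gives two descriptions of the linear operators on $C_c^\infty(\R^d)$ that satisfy the positive maximum principle (PMP). They are the L\'evy type operators, and they are also the operators $-\psi(x,D)$ for which each $\psi(x,\cdot)$ is continuous and negative definite. The second description is intrinsic, since negative definiteness is an inequality that mentions neither co--ordinates nor a L\'evy measure. Our purpose is to establish both descriptions on every locally compact group $G$.

Applebaum and Le Ngan \cite[Theorem 3.6]{AL1} proved the first description for Lie groups, following local results on manifolds in \cite{BCP}. When the group is compact and the characteristics satisfy some continuity conditions, they also showed that the operator is pseudo--differential in the sense of Ruzhansky and Turunen \cite{RT}, and they conjectured a similar representation on homogeneous groups. They went on to treat symmetric spaces in \cite{AL2}; see also the survey \cite{ALi}. In the non--compact case, symbols have been studied for L\'evy processes in particular nilpotent groups \cite{AC,GH}, and for operators with scalar symbols on symmetric spaces \cite{SB}.

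We work with operator--valued functions $\psi(\pi)$ of a unitary representation $\pi$, and call $\psi$ negative definite if
\begin{equation}\label{ND}
\la \psi(\pi\otimes\bar\pi)(\xi\otimes\bar\xi),\eta\otimes\bar\eta\ra
\;\le\; 2\re\big(\la\psi(\pi)\xi,\eta\ra\la\eta,\xi\ra\big)
\end{equation}
for all smooth vectors $\xi$ and all vectors $\eta$. On an abelian group this is the usual condition. It does not involve the trivial representation, and so it makes sense on the reduced dual $\G_r$ even if $G$ is not amenable. Our main result, Theorem \ref{main}, says that $\psi\mapsto-\Op(\psi)$ is a bijection from the symbols that are continuous and negative definite on $\G_r$ onto the operators that satisfy the PMP. Nothing is assumed about $G$, or about the range of the operator. For second countable type I groups, unimodular or not, Theorem \ref{fourier} writes the operator as an absolutely convergent Plancherel integral, of the kind used for quantisation in \cite{FR,MR,MS}. This contains the conjecture of \cite{AL1}.

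One might expect the same bijection on the whole unitary dual $\G$. That is false, for example on $SL(3,\R)$. In Theorem \ref{dich} we show that for almost connected groups the only obstruction is a non--compact closed subgroup with property (T). In particular this decides the question for all connected Lie groups, and we also decide it for their lattices.

Several ingredients are known. The reduction to linear functionals is taken from \cite{Hoh,AL1}. The L\'evy form of an almost positive functional on a locally compact group goes back to Siebert \cite{Si1} (see \cite[Chapter IV]{He}), who also used its Fourier transform on differentiable vectors \cite{Si2}. So we claim no novelty for the equivalence of (i) and (ii) in Theorem \ref{main}, although we include a short proof. Inequality (\ref{ND}) expresses positivity of the carr\'e du champ, whose relation to the maximum principle is classical (see e.g.\ \cite{Ro}). Related positivity conditions appear in \cite{He} for almost periodic groups, in \cite{Sch} for bialgebras, and in \cite{SV} for symmetric functionals on locally compact quantum groups. Daws and Salmi \cite{DS} observed that Bochner's theorem fails on the reduced dual of a free group. By contrast, the L\'evy--Khintchine formula turns out to hold on every reduced dual.

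Section 2 introduces test functions and functions on the dual. Section 3 deals with linear functionals and proves the L\'evy--Khintchine formula. Section 4 contains the results on operators, and Section 5 concerns the whole unitary dual.

\vspace{5pt}

{\bf Notation.} $G$ is a locally compact Hausdorff group with neutral element $e$ and left Haar measure $d\tau$. The modular function is fixed by $\int f(\tau g)d\tau=\Delta(g)^{-1}\int f(\tau)d\tau$. We write $L_\sigma f(g)=f(\sigma g)$ and $\check f(g)=f(g^{-1})$, and $\mathcal F(G)$ is the space of all real functions on $G$. Representations are strongly continuous, and are unitary unless we say otherwise. The space of $\pi$ is $H_\pi$, its conjugate is $\bar\pi$, and $\pi(h)=\int h(\tau)\pi(\tau)d\tau$. The left regular representation is $\lambda$, and $C^*(G)$ is the full group $C^*$--algebra. Radon measures are taken to be inner regular.

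\section{Test Functions and Functions on the Dual}

By the Gleason--Yamabe theorem \cite{MZ}, we may fix an open subgroup $G_1$ that is {\it almost connected}, i.e.\ compact modulo its identity component. Let $\K$ be the family of compact normal subgroups $K$ of $G_1$ for which $G_1/K$ is a Lie group. It is closed under finite intersections, and every neighbourhood of $e$ contains one of its members. For $K\in\K$ the space $G/K$ is a manifold, being a disjoint union of translates of $G_1/K$. We identify functions on $G/K$ with right $K$--invariant functions on $G$.

Let $\D_K$ be the space of real smooth functions of compact support on $G/K$. Then $\D(G)=\bigcup_K\D_K$ is Bruhat's space of {\it test functions} \cite{Br}. It is a left invariant algebra that contains the usual cut--off functions, and it equals $C_c^\infty(G)$ if $G$ is a Lie group. We write $\D(G_1)$ for the test functions supported in $G_1$, and $\E$ for the algebra of bounded real functions that are smooth on some $G/K$.

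For each $K\in\K$ we fix the following data, usually omitting $K$ from the notation:
\begin{itemize}
\item a basis $X_1,\dots,X_d$ (where $d\ge0$) of the Lie algebra of $G_1/K$, acting as left invariant vector fields on $G/K$;
\item functions $x_1,\dots,x_d\in\D_K$ that agree with the corresponding canonical co--ordinates near the identity of $G_1/K$;
\item a function $r_K\in\R+\D_K$ that equals $\sum_i x_i^2$ near $K$, is strictly positive off $K$, and equals $1$ outside a compact set.
\end{itemize}
A {\it L\'evy measure} is a Radon measure $\mu$ on $G\setminus\{e\}$ with $\int r_K\,d\mu<\infty$ for all $K\in\K$. It is finite outside every neighbourhood of $e$.

Let $\pi$ be an isometric representation of $G$ on a Banach space. A vector is {\it smooth} if it is fixed by some $K\in\K$ and is smooth for the resulting action of $G_1/K$. These vectors form a linear space $H_\pi^\infty$. We apply the theorem of Dixmier and Malliavin \cite[Theorems 3.1 and 3.3]{DMa} to the groups $G_1/K$, and obtain:

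\begin{quote}
(DM) $H_\pi^\infty$ is the linear span of the vectors $\pi(h)\xi$ with $h\in\D(G_1)$. Every element of $\D(G_1)$ is a finite sum of convolutions of two elements of $\D(G_1)$.
\end{quote}

\begin{lemma}\label{factor}
Every test function is a finite sum of test functions $f$ such that $\check f=h*v*w$, where $h\in\D(G_1)$ and $v,w\in C_c(G)$ are real. Such an $f$ satisfies
\begin{equation}\label{coef}
f(g)=\la\lambda(g)\lambda(h)v,\check w\ra .
\end{equation}
\end{lemma}

\begin{proof}
Formula (\ref{coef}) follows from the definition of convolution, and its right hand side is a test function because $\lambda(h)v$ is a smooth vector of compact support. The space $\D(G_1)$ is stable under $f\mapsto\check f$, so for its elements we need only apply (DM) twice. A general test function is a finite sum of left translates of elements of $\D(G_1)$. Translating $f$ on the left translates $\check f$ on the right, and this only changes $w$.
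\end{proof}

A representation is {\it tempered} if it is weakly contained in $\lambda$, that is, if it annihilates the kernel of $\lambda$ in $C^*(G)$. Temperedness is preserved by direct sums, by conjugation, and by tensoring with any representation \cite[Appendix F]{BHV}. The irreducible tempered representations form $\G_r$.

Let $\RR$ be either the class of tempered representations or the class of all representations. Let $B_\RR^\infty$ consist of the functions
\begin{equation}\label{u}
u=\la\pi(\cdot)\xi,\eta\ra,\qquad \pi\in\RR,\ \xi\in H_\pi^\infty,\ \eta\in H_\pi .
\end{equation}
This is a subalgebra of $\E+i\E$ that is stable under complex conjugation. It contains $\D(G)$ by Lemma \ref{factor}.

A {\it multiplier} on $\RR$ is a family of linear maps $\psi(\pi):H_\pi^\infty\to H_\pi$, for $\pi\in\RR$, such that $\psi(\pi')W=W\psi(\pi)$ on $H_\pi^\infty$ for every bounded operator $W$ intertwining $\pi$ with $\pi'$. For $u$ as in (\ref{u}), put
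$$\psi[u]=\la\psi(\pi)\xi,\eta\ra .$$
This is a well defined linear functional on $B_\RR^\infty$. Indeed $\psi$ respects finite direct sums, so we need only consider $u=0$. In that case the projection $E$ onto the closed span of $\pi(G)\xi$ kills $\eta$, while $\psi(\pi)\xi=E\psi(\pi)\xi$.

We call $\psi$ {\it continuous} if for every $h\in\D(G_1)$ there exists $a_h\in C^*(G)$ with
$$\psi(\pi)\pi(h)=\pi(a_h)\qquad\mbox{for all }\pi\in\RR .$$
By (DM), a continuous multiplier is determined by its values on the irreducible members of $\RR$. We therefore call it a {\it continuous function on} $\G_r$, or {\it on} $\G$, according to the choice of $\RR$.

A multiplier is {\it negative definite} if (\ref{ND}) holds for all $\pi\in\RR$, it being understood that the left hand side is real. Equivalently,
\begin{equation}\label{ND2}
\psi[\,|u|^2]\le 2\re\big(\overline{u(e)}\,\psi[u]\big)\qquad\mbox{for all }u\in B_\RR^\infty .
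\end{equation}
If $G$ is abelian and $u=\sum_k z_k\gamma_k$ is a finite combination of characters, then (\ref{ND2}) reads
$$\sum_{k,l}\big(\psi(\gamma_k)+\overline{\psi(\gamma_l)}-\psi(\gamma_k\bar\gamma_l)\big)z_k\bar z_l\ge0,$$
which is the classical definition \cite{BF}. Finite combinations suffice on any group.

\begin{prop}\label{irred}
A continuous multiplier is negative definite provided that (\ref{ND}) holds whenever $\pi$ is a finite direct sum of irreducible members of $\RR$.
\end{prop}

\begin{proof}
Let $\Phi$ be the set of functions $\phi=\la\pi(\cdot)\xi,\xi\ra$ with $\pi\in\RR$ and $\|\xi\|=1$, under the topology of locally uniform convergence. Convex combinations of those $\phi$ with $\pi$ irreducible are dense in $\Phi$ \cite[3.4.1 and 13.5.2]{Di}. For $h\in\D(G_1)$ put $\phi^h=\la\pi(\cdot)\pi(h)\xi,\xi\ra$. By (DM) and polarisation, such functions span $B_\RR^\infty$. So it is enough to show that $\phi^h(e)$, $\psi[\phi^h]$ and $\psi[\phi_1^{h_1}\overline{\phi_2^{h_2}}]$ are continuous functions of $\phi\in\Phi$ and of $(\phi_1,\phi_2)\in\Phi^2$, respectively. The first two are the values of the state $\phi$ at $h$ and at $a_h$, so they are continuous.

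For the third, let $G$ act on $L^1(G\times G)$ by diagonal left translation, and write $k\cdot F$ for the integrated action of $k\in L^1(G)$. If $\Pi$ is a representation of $G\times G$ whose restriction to the diagonal is $\Pi_0$, then $\Pi(k\cdot F)=\Pi_0(k)\Pi(F)$. Hence $k\mapsto k\cdot F$ extends to a bounded map from $C^*(G)$ to $C^*(G\times G)$. The vector $h_1\otimes h_2$ is smooth, so (DM) gives $h_1\otimes h_2=\sum_l k_l\cdot F_l$ with $k_l\in\D(G_1)$. Taking $\Pi$ to be the outer tensor product of $\pi_1$ and $\bar\pi_2$, we find that
$$\psi(\pi_1\otimes\bar\pi_2)\Pi(h_1\otimes h_2)=\Pi\Big(\sum_l a_{k_l}\cdot F_l\Big).$$
Thus the third quantity is the value of the state $\phi_1\otimes\bar\phi_2$ at a fixed element of $C^*(G\times G)$, and is continuous.
\end{proof}

\section{The Positive Maximum Principle and a L\'evy--Khintchine Formula}

A linear functional $T:\D(G)\to\R$ satisfies the {\it PMP} if $Tf\le0$ whenever $f(e)=\sup f\ge0$.

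\begin{theorem}\label{func}
For a linear functional $T:\D(G)\to\R$ the following are equivalent.
\begin{itemize}
\item[(a)] $T$ satisfies the PMP.
\item[(b)] $T(f^2)\ge 2f(e)Tf$ for all $f\in\D(G)$.
\item[(c)] There exist $c\ge0$, a L\'evy measure $\mu$ and, for each $K\in\K$, a vector $b^K$ and a non--negative definite symmetric matrix $a^K$, such that for $f\in\D_K$,
\begin{align}\label{levy}
Tf={}&-cf(e)+\sum_i b_i^KX_if(e)+\sum_{i,j}a_{ij}^KX_iX_jf(e)\nonumber\\
&+\int\Big(f(\tau)-f(e)-\sum_i x_i(\tau)X_if(e)\Big)\mu(d\tau).
\end{align}
\end{itemize}
These characteristics are unique. The right hand side of (\ref{levy}) defines an extension $\widetilde T$ of $T$ to $\E$, which does not depend on $K$ and which also satisfies the inequality in (b).
\end{theorem}

\begin{proof}
(c)$\Rightarrow$(b). For any bounded smooth $f$ on $G/K$, formula (\ref{levy}) gives
$$T(f^2)-2f(e)Tf=cf(e)^2+2\sum_{i,j}a^K_{ij}X_if(e)X_jf(e)+\int(f(\tau)-f(e))^2\mu(d\tau)\ge0 .$$

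(b)$\Rightarrow$(a). If $G$ is compact then $1\in\D(G)$, and (b) gives $T1\le0$. Otherwise we extend $T$ to $\R+\D(G)$ by $T1=0$. In both cases (b) shows that $T(u^2)\ge0$ for all $u\in\R+\D(G)$ with $u(e)=0$.

Let $f\in\D_K$ have $f(e)=\sup f=M\ge0$. For $\varepsilon>0$ put $w=M-f+\varepsilon r_K$. As a function on $G/K$, $w$ is constant outside a compact set, and it is strictly positive except for a non--degenerate minimum of value zero at the base point. By the Morse lemma, $w=\sum_i y_i^2$ in a neighbourhood $V$ of that point, where the $y_i$ are smooth and vanish there. Choose smooth functions $\alpha,\beta$ on $G/K$ with $\alpha^2+\beta^2=1$, such that $\alpha=1$ near the base point, and $\alpha=0$, $\beta=1$ outside a compact subset of $V$. Then
$$w=\sum_i(\alpha y_i)^2+(\beta\sqrt w)^2 ,$$
and each function being squared lies in $\R+\D_K$ and vanishes at $e$. Hence $0\le Tw=M\,T1-Tf+\varepsilon Tr_K$. Letting $\varepsilon\to0$ gives $Tf\le0$.

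(a)$\Rightarrow$(c). Applying (a) to $-f$ shows that $T$ is {\it almost positive}: if $f\ge0$ and $f(e)=0$ then $Tf\ge0$. By the Riesz representation theorem, there is a Radon measure $\mu$ on $G\setminus\{e\}$ such that $Tf=\int f\,d\mu$ for all test functions that vanish near $e$.

Let $\mathcal C$ be the set of $\chi\in\D(G)$ with $0\le\chi\le1$ and $\chi=1$ near $e$. If $\chi,\chi'\in\mathcal C$ and $\chi'=1$ on the support of $\chi$, then
$$T\chi+\int\chi'(1-\chi)\,d\mu=T\chi'\le0 .$$
Taking the supremum over $\chi'$ gives $T\chi+\int(1-\chi)d\mu\le0$. So $\mu$ is finite outside each neighbourhood of $e$, and we may define
$$\widetilde Tu=T(\chi u)+\int(1-\chi)u\,d\mu\qquad(u\in\E).$$
This does not depend on $\chi\in\mathcal C$. It is an almost positive extension of $T$, it equals $\int u\,d\mu$ when $u$ vanishes near $e$, and $c:=-\widetilde T1\ge0$.

Now fix $K$ and write $r=r_K$. Choose $\chi_n\in\mathcal C\cap\D_K$ with supports shrinking to $K$. By almost positivity, $\int(1-\chi_n)r\,d\mu\le\widetilde Tr$. Hence $\int r\,d\mu<\infty$, and $\mu$ is a L\'evy measure. For $u$ bounded and smooth on $G/K$, the function $Hu=u-u(e)-\sum_i x_iX_iu(e)$ is bounded by a multiple of $r$, by Taylor's theorem. Put
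$$Qu=\widetilde Tu+cu(e)-\int Hu\,d\mu .$$
Then $Q$ kills the constants and all functions that vanish near $K$. If the $2$--jet of $u$ at the base point is zero, then $|\chi_nu|\le\varepsilon_nr$ with $\varepsilon_n\to0$, and so
$$|Qu|=|Q(\chi_nu)|\le\varepsilon_n\Big(\widetilde Tr+\int r\,d\mu\Big)\to0 .$$
Thus $Qu$ depends only on the $2$--jet. In canonical co--ordinates the first and second partial derivatives of $u$ at the origin are $X_iu(e)$ and $\frac12(X_iX_j+X_jX_i)u(e)$. This proves (\ref{levy}) for $\widetilde T$, with $a^K$ symmetric. For $\ell=\sum_i t_ix_i$, almost positivity and dominated convergence give
$$2\sum_{i,j}a^K_{ij}t_it_j=Q(\chi_n\ell^2)\ge-\int\chi_n\ell^2d\mu\to0 ,$$
so $a^K$ is non--negative definite.

Finally, in (\ref{levy}) the functions vanishing near $e$ determine $\mu$, any $\chi\in\mathcal C$ then determines $c$, and the remaining functional of the $2$--jet determines $a^K$ and $b^K$.
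\end{proof}

Let $T$ satisfy the PMP and let $\pi$ be an isometric representation on a Banach space. For a smooth vector $\xi$ that is fixed by $K$, we define
\begin{align}\label{LK}
\psi_T(\pi)\xi={}&c\,\xi-\sum_i b_i^Kd\pi(X_i)\xi-\sum_{i,j}a_{ij}^Kd\pi(X_i)d\pi(X_j)\xi\nonumber\\
&-\int\Big(\pi(\tau)\xi-\xi-\sum_i x_i(\tau)d\pi(X_i)\xi\Big)\mu(d\tau).
\end{align}
The integrand is continuous. By Taylor's theorem its norm is at most $C_Kr_K(\tau)\|\xi\|_{(2)}$, where
$$\|\xi\|_{(2)}=\|\xi\|+\sum_i\|d\pi(X_i)\xi\|+\sum_{i,j}\|d\pi(X_i)d\pi(X_j)\xi\| .$$
The finite Radon measure $r_K\mu$ is carried by a $\sigma$--compact set, so the integral exists in Bochner's sense. Moreover
\begin{equation}\label{bound}
\|\psi_T(\pi)\xi\|\le C_K'\Big(c+|b^K|+\tr a^K+\int r_K\,d\mu\Big)\|\xi\|_{(2)} .
\end{equation}

\begin{prop}\label{exist}
$\psi_T$ is a continuous negative definite function on $\G$, and hence on $\G_r$. It satisfies $\psi_T[u]=-\widetilde Tu$, where $\widetilde T$ is extended to be complex linear.
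\end{prop}

\begin{proof}
For a continuous linear functional $\eta$, comparison of (\ref{levy}) with (\ref{LK}) gives $\eta(\psi_T(\pi)\xi)=-\widetilde T(\eta(\pi(\cdot)\xi))$. It follows that $\psi_T(\pi)\xi$ is independent of $K$ and linear in $\xi$, and that $\psi_T$ commutes with bounded intertwiners between Banach representations. Adding the inequalities (b) for $\re u$ and $\operatorname{Im}u$ gives (\ref{ND2}).

Let $\lambda_1$ be left translation on $L^1(G)$. Each $h\in\D(G_1)$ is a smooth vector for $\lambda_1$, by (DM). For $\xi\in H_\pi$, the map $k\mapsto\pi(k)\xi$ intertwines $\lambda_1$ with $\pi$. Hence
\begin{equation}\label{ah}
\psi_T(\pi)\pi(h)=\pi(a_h),\qquad\mbox{where } a_h=\psi_T(\lambda_1)h\in L^1(G),
\end{equation}
and so $\psi_T$ is continuous.
\end{proof}

\begin{theorem}[L\'evy--Khintchine formula]\label{LKthm}
If $\psi$ is a negative definite multiplier on the tempered representations, then $Tf=-\psi[f]$ is a real functional on $\D(G)$ that satisfies the PMP. If $\psi$ is also continuous, then $\psi=\psi_T$. Thus the continuous negative definite functions on $\G_r$ are exactly the functions (\ref{LK}).
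\end{theorem}

\begin{proof}
By (\ref{ND2}), $\psi[f^2]$ is real for all $f\in\D(G)$. If $\chi\in\D(G)$ equals $1$ on the support of $f$, then $4f=(f+\chi)^2-(f-\chi)^2$, so $T$ is real. Now (\ref{ND2}) gives condition (b) of Theorem \ref{func}, and hence the PMP.

Suppose that $\psi$ is continuous. Then $n=\psi_T-\psi$ is a continuous multiplier, say $n(\pi)\pi(h)=\pi(n_h)$ with $n_h\in C^*(G)$, and $n[f]=0$ for all $f\in\D(G)$. For real $v,w\in C_c(G)$, the coefficient $\la\lambda(\cdot)\lambda(h)v,w\ra$ is a test function. Therefore $\la\lambda(n_h)v,w\ra=0$, and so $\lambda(n_h)=0$. Hence $n(\pi)\pi(h)=0$ for every tempered $\pi$, and $n(\pi)=0$ by (DM).
\end{proof}

\section{The Courr\`ege Theorem and the Plancherel Representation}

A linear map $A:\D(G)\to\mathcal F(G)$ satisfies the {\it PMP} if $Af(\sigma)\le0$ whenever $f(\sigma)=\sup f\ge0$. A {\it symbol} $\psi$ assigns to each $\sigma\in G$ a multiplier $\psi(\sigma,\cdot)$ on the tempered representations. We call the symbol negative definite, or continuous on $\G_r$, if every $\psi(\sigma,\cdot)$ is so. No regularity in $\sigma$ is required. The associated {\it pseudo--differential operator} is $\Op(\psi)f(\sigma)=\psi(\sigma,\cdot)[L_\sigma f]$. In other words,
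\begin{equation}\label{Op}
\Op(\psi)f(\sigma)=\la\pi(\sigma)\psi(\sigma,\pi)\xi,\eta\ra\qquad\mbox{whenever }f=\la\pi(\cdot)\xi,\eta\ra
\end{equation}
with $\pi$ tempered and $\xi$ smooth. This definition needs no Plancherel theorem. Theorem \ref{fourier} will show that it agrees with the usual one for type I groups.

\begin{theorem}\label{main}
Let $G$ be any locally compact group, and let $A:\D(G)\to\mathcal F(G)$ be linear. The following are equivalent.
\begin{itemize}
\item[(i)] $A$ satisfies the PMP.
\item[(ii)] For each $\sigma\in G$ there are characteristics $c(\sigma)$, $b^K(\sigma)$, $a^K(\sigma)$, $\mu(\sigma,\cdot)$ as in Theorem \ref{func}(c), such that for all $K\in\K$ and $f\in\D_K$,
\begin{align*}
Af(\sigma)={}&-c(\sigma)f(\sigma)+\sum_i b_i^K(\sigma)X_if(\sigma)+\sum_{i,j}a_{ij}^K(\sigma)X_iX_jf(\sigma)\\
&+\int\Big(f(\sigma\tau)-f(\sigma)-\sum_i x_i(\tau)X_if(\sigma)\Big)\mu(\sigma,d\tau).
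\end{align*}
\item[(iii)] $A=-\Op(\psi)$ for a negative definite symbol $\psi$.
\item[(iv)] $A=-\Op(\psi)$ for a negative definite symbol $\psi$ that is continuous on $\G_r$.
\end{itemize}
The symbol in (iv) is unique, and is given by (\ref{LK}) with the characteristics in (ii). The map $\psi\mapsto-\Op(\psi)$ is a bijection from the negative definite symbols that are continuous on $\G_r$ onto the operators that satisfy the PMP.
\end{theorem}

\begin{proof}
Put $A_\sigma f=A(L_{\sigma^{-1}}f)(\sigma)$, so that $Af(\sigma)=A_\sigma(L_\sigma f)$. Then $A$ satisfies the PMP if and only if every functional $A_\sigma$ does. Since the $X_i$ commute with $L_\sigma$, Theorem \ref{func} gives (i)$\Leftrightarrow$(ii).

The equation $A=-\Op(\psi)$ means that $A_\sigma f=-\psi(\sigma,\cdot)[f]$ for all $\sigma$ and $f$. Under (i), Proposition \ref{exist} shows that $\psi(\sigma,\cdot)=\psi_{A_\sigma}$ satisfies (iv), and (iv) trivially implies (iii). If $\psi$ is any negative definite symbol, then by Theorem \ref{LKthm} the operator $A=-\Op(\psi)$ is real and satisfies (i). If $\psi$ is also continuous on $\G_r$, the same theorem forces $\psi(\sigma,\cdot)=\psi_{A_\sigma}$.
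\end{proof}

{\bf Remark.} On a non--amenable group it is not enough to impose (\ref{ND2}) only for $u(e)=0$, even together with $\re\la\psi(\pi)\xi,\xi\ra\ge0$. There is then a compactly supported probability measure $m$ with $\theta=\|\lambda(m)\|<1$ (see \cite[Appendix G]{BHV}), and $\psi(\pi)=\theta I-\pi(m)$ has both properties for tempered $\pi$. But $-\psi[\chi]=1-\theta>0$ if $\chi\in\mathcal C$ equals $1$ on the support of $m$, so the PMP fails.

\vspace{5pt}

Now suppose that $G$ is second countable and of type I. We use the Plancherel theorem of Duflo and Moore \cite[Theorem 5]{DMo}. It provides a measure $\nu$ on $\G$, carried by $\G_r$, and a measurable field of positive, injective, self--adjoint operators $D_\pi$ with
\begin{equation}\label{semi}
\pi(g)D_\pi\pi(g)^{-1}=\Delta(g)^{-1}D_\pi .
\end{equation}
Square brackets around an operator will denote its bounded extension. For $v\in C_c(G)$, the operator $\PP v(\pi)=[\pi(v)D_\pi^{1/2}]$ exists and is Hilbert--Schmidt for almost all $\pi$. The map $\PP$ extends to a unitary from $L^2(G)$ onto the direct integral of the Hilbert--Schmidt classes, and it carries $\lambda$ to left multiplication by $\pi$. If $G$ is unimodular we take $D_\pi=I$. As in \cite{AL1}, the Fourier transform of $f$ is $\widehat f(\pi)=\pi(\check f)$.

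\begin{theorem}\label{fourier}
Let $G$ be second countable and of type I. Let $A$ satisfy the PMP, and let $\psi$ be its symbol from Theorem \ref{main}(iv). For all $f\in\D(G)$ and $\sigma\in G$,
\begin{equation}\label{planch}
Af(\sigma)=-\int_{\G_r}\tr\Big(\pi(\sigma)\,\psi(\sigma,\pi)\,[\widehat f(\pi)D_\pi]\Big)\nu(d\pi).
\end{equation}
For almost all $\pi$, the operator $[\widehat f(\pi)D_\pi]$ maps $H_\pi$ into $H_\pi^\infty$ and the operator under the trace is of trace class. Its trace norm is $\nu$--integrable.
\end{theorem}

\begin{proof}
By Lemma \ref{factor} we may assume that $\check f=h*v*w$. Put $F(\pi)=\PP v(\pi)\,\PP\check w(\pi)^*$. Its trace norm satisfies $\int\|F(\pi)\|_1\nu(d\pi)\le\|v\|_2\|\check w\|_2$. We have
$$\PP\check w(\pi)^*=D_\pi^{1/2}\pi(\check w)^*=D_\pi^{1/2}\pi(\Delta^{-1}w).$$
Let $\zeta$ be in the domain of $D_\pi$. Since $D_\pi$ is closed, (\ref{semi}) shows that $\pi(\Delta^{-1}w)\zeta$ is also in that domain, and that $D_\pi\pi(\Delta^{-1}w)\zeta=\pi(w)D_\pi\zeta$. Therefore $F(\pi)\zeta=\pi(v)\pi(w)D_\pi\zeta$, and so
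$$[\widehat f(\pi)D_\pi]=\pi(h)F(\pi).$$
This operator has range in $H_\pi^\infty$. Choose $a\in C^*(G)$ with $\psi(\sigma,\pi)\pi(h)=\pi(a)$ for all tempered $\pi$. The operator under the trace in (\ref{planch}) is $\pi(\sigma)\pi(a)F(\pi)$, and its trace norm is at most $\|a\|\,\|F(\pi)\|_1$. By the Plancherel theorem, the integral equals
$$\la\lambda(\sigma)\lambda(a)v,\check w\ra=\la\lambda(\sigma)\psi(\sigma,\lambda)\lambda(h)v,\check w\ra .$$
By (\ref{coef}) and (\ref{Op}), this is $\Op(\psi)f(\sigma)=-Af(\sigma)$.
\end{proof}

Homogeneous groups are connected and nilpotent, hence unimodular and of type I. For them (\ref{planch}) is the quantisation formula of \cite{FR}, and so we have proved the conjecture at the end of \cite{AL1}.

\begin{cor}
On a homogeneous group, every linear operator on $C_c^\infty(G)$ that satisfies the PMP is a pseudo--differential operator:
$$Af(\sigma)=-\int_{\G}\tr\big(\pi(\sigma)\psi(\sigma,\pi)\widehat f(\pi)\big)\nu(d\pi).$$
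\end{cor}

On a compact Lie group, Theorem \ref{fourier} gives \cite[Theorem 5.5]{AL1} with $j_A=-\psi$, and without its continuity hypotheses. On any type I second countable Lie group, (\ref{bound}) and (\ref{ah}) show that the integral (\ref{planch}) converges uniformly on each set where $c+|b|+\tr a+\int r\,d\mu$ is bounded.

\section{The Whole Unitary Dual and Property (T)}

By Proposition \ref{exist}, the symbol of an operator satisfying the PMP extends to a continuous negative definite function on all of $\G$. We say that $G$ has the {\it L\'evy--Khintchine property} if every continuous negative definite function on $\G$ is of the form (\ref{LK}). By Theorem \ref{LKthm}, this holds if and only if the extension is always unique, that is, if and only if the bijection of Theorem \ref{main} remains valid with $\G$ in place of $\G_r$. In this section $\RR$ is the class of all representations.

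\begin{prop}\label{suff}
Suppose that the trivial representation is weakly contained in a family of representations, each of which has a tempered tensor power. Then $G$ and all its closed subgroups have the L\'evy--Khintchine property.
\end{prop}

\begin{proof}
Restriction to a closed subgroup preserves weak containment and temperedness, so it is enough to consider $G$. Let $\psi$ be a continuous negative definite function on $\G$. Define $T$ as in Theorem \ref{LKthm}, let $\mu$ be its L\'evy measure, and put $n=\psi_T-\psi$. This is a continuous multiplier, which vanishes on tempered representations by that theorem.

We first show that $n[\,\cdot\,]$ is a positive functional. Let $u\in B_\RR^\infty$ and $\chi\in\mathcal C$, and put $w=(1-\chi)u\in B^\infty_\RR$. Then $|u|^2-|w|^2$ is a test function. Since $w$ vanishes near $e$, we have $\psi[\,|w|^2]\le0$ and $\psi_T[\,|w|^2]=-\int|w|^2d\mu$. Hence
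$$n[\,|u|^2]=n[\,|w|^2]\ge-\|u\|_\infty^2\int(1-\chi)^2d\mu .$$
The last integral is arbitrarily small if $\chi=1$ on a large enough compact set. So $n[\,|u|^2]\ge0$. As $1\in B_\RR^\infty$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|n[u]|^2\le n[1]\,n[\,|u|^2]\qquad(u\in B_\RR^\infty).
\end{equation}

Let $\pi$ belong to the given family, and let $u$ be as in (\ref{u}). Then $|u|^{2^k}$ is a smooth coefficient of $(\pi\otimes\bar\pi)^{\otimes2^{k-1}}$, which is tempered for large $k$. So $n[\,|u|^{2^k}]=0$, and $k$ applications of (\ref{CS}) give $n[u]=0$. Thus $n(\pi)=0$.

Choose $h\in\D(G_1)$ with $\int h=1$, and $n_h\in C^*(G)$ with $n(\pi)\pi(h)=\pi(n_h)$ for all $\pi$. Every member of the family annihilates $n_h$. Hence so does the trivial representation, which says that $n[1]=0$. Now (\ref{CS}) gives $n=0$.
\end{proof}

In the other direction we use Kazhdan projections, which go back to Akemann and Walter \cite{AW}.

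\begin{prop}\label{nec}
Suppose that $G$ has a non--compact closed subgroup $S$ with property (T). Then $G$ does not have the L\'evy--Khintchine property. If $G$ is second countable, then neither does any lattice $\Gamma$ in $G$.
\end{prop}

\begin{proof}
Property (T) provides a probability measure $m$ on $S$ and $\theta<1$ such that $\|\rho(m)\|\le\theta$ for every representation $\rho$ of $S$ with no non--zero fixed vector (see \cite{AW,BHV}). Put $m_k=m^{*k}$, and let $P(\pi)$ be the orthogonal projection onto the $S$--fixed vectors of $\pi$. Then
\begin{equation}\label{kaz}
\sup_\pi\|\pi(m_k)-P(\pi)\|\to0\qquad\mbox{and}\qquad P(\lambda)=0 .
\end{equation}
The second statement holds because the coefficients of $\lambda$ vanish at infinity and $S$ is not compact.

We show that any sequence of probability measures satisfying (\ref{kaz}), for some family of operators $P(\pi)$, rules out the L\'evy--Khintchine property. Being a limit of the $\pi(m_k)$, the family $P$ is a multiplier. It is continuous because $(m_k*h)$ is a Cauchy sequence in $C^*(G)$ for each $h\in\D(G_1)$. The multiplier $\psi=I-P$ is negative definite, since
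$$2\re\big(\overline{u(e)}\psi[u]\big)-\psi[\,|u|^2]=\lim_k\int|u-u(e)|^2dm_k\ge0 .$$
By (\ref{coef}) and $P(\lambda)=0$, we have $\psi[f]=f(e)$ on $\D(G)$. If $\psi$ were of the form $\psi_T$, then $Tf=-f(e)$ and so $\psi=I$. But $\psi$ vanishes on the trivial representation, so this is impossible.

For the lattice, let $dx$ be the invariant probability measure on $X=G/\Gamma$, and let $\alpha:G\times X\to\Gamma$ be the cocycle of a Borel section. A representation $\pi$ of $\Gamma$ induces a representation $\Ind\pi$ of $G$ on $L^2(X,H_\pi)$. If $V$ embeds $H_\pi$ as the constant functions, then
$$V^*\Ind\pi(g)V=\int_X\pi(\alpha(g,x))\,dx .$$
So the image $m_k'$ of $m_k\otimes dx$ under $\alpha$ satisfies $\pi(m_k')=V^*\Ind\pi(m_k)V$. These operators converge in norm, uniformly in $\pi$, to $V^*P(\Ind\pi)V$. The limit is zero for the regular representation of $\Gamma$, which induces $\lambda$. Thus (\ref{kaz}) holds on $\Gamma$.
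\end{proof}

For almost connected groups the two propositions cover all cases. If $G$ is almost connected, choose a compact normal subgroup $K$ such that $L=G/K$ is a Lie group; it has finitely many components. Let $\mathfrak l$ be its Lie algebra, and let $\s$ be the sum of the non--compact simple ideals of $\mathfrak l/\operatorname{rad}(\mathfrak l)$.

\begin{theorem}\label{dich}
For an almost connected group $G$, the following are equivalent.
\begin{itemize}
\item[(a)] $G$ has the L\'evy--Khintchine property.
\item[(b)] Every closed subgroup of $G$ with property (T) is compact.
\item[(c)] Every simple ideal of $\s$ is isomorphic to some $\mathfrak{so}(n,1)$ or $\mathfrak{su}(n,1)$.
\end{itemize}
If $G$ is second countable, a lattice in $G$ has the L\'evy--Khintchine property if and only if $G$ has it.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is Proposition \ref{nec}.

(b)$\Rightarrow$(c). Suppose that $\s$ has a simple ideal of some other type. By Levi's theorem it lifts to a subalgebra of $\mathfrak l$. The corresponding simply connected Lie group has property (T) \cite[Section 3.5]{BHV}. So does the closure of its image in $L$, and so does the preimage of that closure in $G$. This subgroup is not compact, since its adjoint action on $\s$ is unbounded.

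(c)$\Rightarrow$(a). Let $R$ be the kernel of the adjoint action $G\to\Aut(\s)$, so that $G/R$ is an open subgroup of $\Aut(\s)$. The identity component of $R/K$ is an extension of a solvable group by a compact group. The component group of $R/K$ has an abelian subgroup of finite index, namely the centre of a connected Lie group with Lie algebra $\s$. Hence $R$ is amenable, and the regular representation of $G/R$ is tempered as a representation of $G$ \cite[Appendices F and G]{BHV}. If $\s=0$, the trivial representation is tempered and Proposition \ref{suff} applies.

Otherwise, the symmetric space of $\s$ is a product $Y=Y_1\times\dots\times Y_p$ of real and complex hyperbolic spaces. Give these their standard metrics $d_i$, using the same model for isomorphic factors. The group $G/R$ acts properly and transitively on $Y$, possibly permuting isometric factors. It preserves the distance $\delta=\sum_i d_i$ and the kernel $\kappa=\sum_i\log\cosh d_i$, and $\delta-\kappa$ is bounded. By a theorem of Faraut and Harzallah (\cite{FH}, \cite[Section 2.11]{BHV}), $\kappa$ is conditionally of negative type. Fix $o\in Y$. By Schoenberg's theorem,
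$$\phi_t(g)=e^{-t\kappa(go,o)}\qquad(t>0)$$
is positive definite on $G/R$. Let $\pi_t$ be the associated cyclic representation, with cyclic vector $\xi_t$. Since $\phi_t\to1$ locally uniformly as $t\to0$, the family $(\pi_t)$ weakly contains the trivial representation.

Fix $t$. The volume of balls in $Y$ grows at most exponentially, so $\phi_t^k\in L^2(G/R)$ for some $k$. The vectors $\pi_t(g_1)\xi_t\otimes\dots\otimes\pi_t(g_k)\xi_t$ span a dense subspace for $\pi_t^{\otimes k}$. The positive definite function of such a vector is $g\mapsto\prod_l\phi_t(g_l^{-1}gg_l)$, which is bounded by a multiple of $\phi_t^k$, by the triangle inequality for $\delta$. Godement's theorem \cite[13.8.6]{Di} states that a continuous, square--integrable, positive definite function is associated with the regular representation. So each of these vectors generates a subrepresentation of the regular representation of $G/R$. Hence $\pi_t^{\otimes k}$ is tempered for $G$, and Proposition \ref{suff} applies.

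We have shown that $G$ satisfies the hypothesis of either Proposition \ref{suff} or Proposition \ref{nec}. This also proves the statement about lattices.
\end{proof}

For example, the bijection of Theorem \ref{main} extends to the whole unitary dual for amenable groups, $SL(2,\R)$, $SL(2,\R)\ltimes\R^2$ and finitely generated free groups. It does not extend for $SL(3,\R)$, $SL(3,\mathbb Z)$, or $Sp(n,1)$ with $n\ge2$. We have not characterised the L\'evy--Khintchine property among all locally compact groups, or even among discrete groups. On the reduced dual no such restriction arises, since Theorem \ref{main} holds for every $G$.

\end{document}
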